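# A short proof that fully discrete finite element approximations of the Navier–Stokes equations converge to suitable weak solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berselli, Fagioli and Spirito proved that the θ-method with θ ∈ (1/2, 1], combined with finite elements having the discrete commutator property, converges to suitable weak solutions of the periodic Navier–Stokes equations. We give a short self-contained proof based on one discrete energy identity and one estimate for the total residual of the scheme. The proof needs only $L^2$ initial data. One further estimate covers the Crank–Nicolson case θ = 1/2, with no coupling between the time step and the mesh size.

## 1. Introduction

We consider
$$
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u(0)=u_0
$$
in $Q=(0,T)\times\mathbb T^3$. Suitable weak solutions, in the sense of Scheffer [11] and Caffarelli, Kohn and Nirenberg [6], are weak solutions that satisfy a local energy inequality.

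### Known results

Guermond [8, 9] proved that limits of time-continuous finite element approximations are suitable when the spaces have the discrete commutator property of Bertoluzza [5]. Badia and Gutiérrez-Santacreu [1] treated a stabilized method. Berselli and Spirito [3] treated the implicit Euler method without space discretization.

The fully discrete theorem, for $\theta\in(1/2,1]$ and $u_0\in H^1$, is due to Berselli, Fagioli and Spirito [2, Theorem 1.1]. Berselli and Spirito [4] extended the same proof to $\theta=1/2$, for $u_0\in H^1$ and under the coupling $\tau=o(h^{1/2})$ between the time step and the mesh size. I know of no other proof of these results. Unconditional convergence to weak solutions, without the local energy inequality, is known for other schemes; see for example [7].

### What is new

We keep Guermond's idea of testing with a localized velocity and applying the commutator property. The proof of [2] is simplified in four ways.

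1. **The energy density is interpolated in time.** One exact identity then gives both the global and the local energy inequality. The splitting of the time-derivative term in [2] disappears, and a gap in its treatment is closed (Section 5).
2. **The residual is estimated as a whole.** In [2], the time, viscous, convective and pressure terms produce five remainders, which are estimated separately. Here there is one defect, bounded in one line.
3. **One orthogonality argument bounds the pressure, the time derivative and the residual.** It replaces the auxiliary discrete Poisson problem and the estimates for it that [2] imports from [8].
4. **No compensated compactness is used.** The product lemma of P.-L. Lions and weak compactness in $L^1$ are replaced by the Cauchy–Schwarz inequality.

Besides the hypotheses on the spaces, we use only Sobolev's and Hölder's inequalities, weak compactness, and the Rellich and Arzelà–Ascoli theorems. Section 3 contains the whole proof for $\theta>1/2$. Section 4 is an addition: for the scheme of [2], it removes both the coupling condition and the $H^1$ assumption from the result of [4].

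## 2. Setting and statement

We write $\|\cdot\|$ for the norm of $L^2(\mathbb T^3)$ and $(\cdot,\cdot)$ for the integral or duality pairing. The subscript $\#$ means zero mean, and the subscript $\mathrm{div}$ means zero mean and zero divergence. With $\bar f$ the mean of $f$, set
$$
\|f\|_s=\|(-\Delta)^{s/2}(f-\bar f)\|,\qquad s\in\mathbb Z .
$$
Thus $\|f\|_1=\|\nabla f\|$. For $f$ of zero mean,
$$
\|f\|_s^2\le \|f\|_{s-1}\|f\|_{s+1},\qquad \|f\|_{L^6}\le C\|f\|_1,\qquad \|f\|_{L^3}^2\le C\|f\|\,\|f\|_1. \tag{1}
$$
The first inequality is Cauchy–Schwarz for Fourier coefficients. Constants $C$ never depend on $h$, $\tau$ or $t$.

### The spaces

Let $X_h\subset (H^1_\#)^3$ and $M_h\subset H^1_\#$ be finite dimensional, and let $\pi$ be the $L^2$ projection onto $X_h$. Put
$$
d_h(v)=\inf_{w\in X_h}\|\nabla(v-w)\|,\qquad Z_h=\{w\in X_h:\ (\operatorname{div}w,q)=0\ \text{ for all }q\in M_h\}.
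$$
We work in the setting of [8] and [2]. Section 5 matches the following hypotheses with the wording of [2].

**(A1) Approximation.** For $v\in (H^1_\#)^3$, we have $\|v-\pi v\|\le Ch\|v\|_1$ and $\|\pi v\|_1\le C\|v\|_1$, and $d_h(v)\to0$ as $h\to0$.

**(A2) Inverse inequality.** For $w\in X_h$, we have $h\|w\|_1\le C\|w\|$.

**(A3) Pressure space.** For $q\in M_h$ and $r\in H^2_\#$,
$$
\|\nabla q\|\le C\|\pi\nabla q\|,\qquad \inf_{r_h\in M_h}\|r-r_h\|_1\le Ch\|r\|_2 .
$$

**(A4) Commutator property.** For smooth $\phi$, $w\in X_h$ and $q\in M_h$,
$$
d_h(\phi w)\le Ch\|\phi\|_{W^{2,\infty}}\|w\|_1,\qquad \inf_{r\in M_h+\mathbb R}\|\phi q-r\|\le Ch\|\phi\|_{W^{1,\infty}}\|q\| .
$$

### The scheme

Let $B(w)=(w\cdot\nabla)w+\frac12(\operatorname{div}w)w$ be Temam's form of the convective term. Let $\tau=T/N$ and $t_m=m\tau$. Given $u^0\in Z_h$, the pairs $(u^m,p^m)\in Z_h\times M_h$, $1\le m\le N$, satisfy
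$$
\Big(\frac{u^m-u^{m-1}}{\tau},w\Big)+(\nabla U^m,\nabla w)+(B(U^m),w)-(p^m,\operatorname{div}w)=0\qquad (w\in X_h), \tag{2}
$$
where $U^m=\theta u^m+(1-\theta)u^{m-1}$.

Let $U=U^m$ and $P=p^m$ on $[t_{m-1},t_m)$. Let $V$ be the continuous piecewise affine function of time with $V(t_m)=u^m$. In [2] these three functions are called $u_h^{\Delta t}$, $p_h^{\Delta t}$ and $v_h^{\Delta t}$.

**Theorem.** *Assume (A1)–(A4). Fix $\theta\in[1/2,1]$ and $u_0\in L^2_{\mathrm{div}}$. Take any sequence of solutions of (2) with $(\tau,h)\to(0,0)$ and $u^0\to u_0$ in $L^2$. Then there are*
$$
u\in L^\infty(0,T;L^2_{\mathrm{div}})\cap L^2(0,T;H^1_{\mathrm{div}}),\qquad p\in L^{4/3}(0,T;L^2_\#)
$$
*such that, along a subsequence,*
$$
U,V\to u\ \text{ in }L^2(Q),\qquad \nabla U\rightharpoonup\nabla u\ \text{ in }L^2(Q),\qquad P\rightharpoonup p\ \text{ in }L^{4/3}(0,T;L^2_\#).
$$
*The pair $(u,p)$ is a suitable weak solution. That is:*

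*(i) For every smooth vector field $z$ on $[0,T]\times\mathbb T^3$ with $z(T)=0$,*
$$
\int_0^T\big[-(u,\partial_tz)+(\nabla u,\nabla z)+((u\cdot\nabla)u,z)-(p,\operatorname{div}z)\big]\,dt=(u_0,z(0)).
$$

*(ii) For every $t\in[0,T]$,*
$$
\tfrac12\|u(t)\|^2+\int_0^t\|\nabla u\|^2\,ds\le\tfrac12\|u_0\|^2,
$$
*and $u(t)\to u_0$ in $L^2$ as $t\to0$.*

*(iii) For every nonnegative $\phi\in C_c^\infty(Q)$,*
$$
\int_Q|\nabla u|^2\phi\le\int_Q\Big[\tfrac12|u|^2(\partial_t\phi+\Delta\phi)+\big(\tfrac12|u|^2+p\big)u\cdot\nabla\phi\Big].
$$

An admissible choice of $u^0$ is the $L^2$ projection of $u_0$ onto $Z_h$; see (11) below.

## 3. Proof for θ > 1/2

If $v\in Z_h$, then $(\operatorname{div}v,r)=-(v,\nabla(r-r_h))$ for every $r_h\in M_h$. So (A3) gives
$$
\|\operatorname{div}v\|_{-2}\le Ch\|v\|\qquad(v\in Z_h). \tag{3}
$$

We need one linear estimate. Its proof first bounds $h\|\nabla q\|$ and then $\|q\|$, in the spirit of Verfürth's proof of the inf–sup condition [12].

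**Lemma.** *Let $a\in Z_h$, $q\in M_h$ and $F\in H^{-1}(\mathbb T^3)^3$. If $R=a+\nabla q-F$ vanishes on $X_h$, then*
$$
\|R\|_{-1}+\|q\|+\|a\|_{-1}\le C\|F\|_{-1}.
$$

*Proof.* Testing $R$ with $w=a+\pi\nabla q$ gives $\|w\|^2=(F,w)\le Ch^{-1}\|F\|_{-1}\|w\|$. The two summands of $w$ are orthogonal, since $a\in Z_h$. Hence (A3) yields
$$
h\|a\|+h\|\nabla q\|\le C\|F\|_{-1}.
$$
For $v\in (H^1_\#)^3$, (A1) now gives
$$
(R,v)=(R,v-\pi v)=(\nabla q-F,v-\pi v)\le C\|F\|_{-1}\|v\|_1,
$$
which bounds $R$. Since $\Delta q=\operatorname{div}(R+F-a)$, (3) gives
$$
\|q\|=\|\Delta q\|_{-2}\le\|R+F\|_{-1}+Ch\|a\|\le C\|F\|_{-1}.
$$
The bound on $a=R+F-\nabla q$ follows. ∎

Define the *residual*
$$
R=\partial_tV-\Delta U+B(U)+\nabla P .
$$
The scheme (2) says exactly that $R(t)$ vanishes on $X_h$.

### Step 1. The energy identity

Let $E$ be the continuous piecewise affine function of time with $E(t_m)=\frac12|u^m|^2$. On the $m$-th time interval,
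$$
U=\tfrac12(u^m+u^{m-1})+(\theta-\tfrac12)\tau\,\partial_tV .
$$
Therefore, pointwise,
$$
\partial_tV\cdot U=\partial_tE+(\theta-\tfrac12)\tau|\partial_tV|^2 .
$$
Also $B(U)\cdot U=\operatorname{div}(\frac12|U|^2U)$. For smooth $\phi$, expanding $(R,\phi U)$ and integrating by parts in space thus gives
$$
\big(\partial_tE+(\theta-\tfrac12)\tau|\partial_tV|^2+|\nabla U|^2,\ \phi\big)
=\big(\tfrac12|U|^2,\Delta\phi\big)+\big((\tfrac12|U|^2+P)U,\nabla\phi\big)+\rho(\phi), \tag{4}
$$
with the defect
$$
\rho(\phi)=(R,\phi U)+(\phi P,\operatorname{div}U).
$$
Since $U\in Z_h$, we have $\rho(1)=0$. Hence, for every $t\in[0,T]$,
$$
\int_{\mathbb T^3}E(t)\,dx+\int_0^t\Big[(\theta-\tfrac12)\tau\|\partial_tV\|^2+\|\nabla U\|^2\Big]ds=\tfrac12\|u^0\|^2. \tag{5}
$$
In particular $\|u^m\|\le\|u^0\|$. So $U$ and $V$ are bounded in $L^\infty(L^2)$, and $U$ is bounded in $L^2(H^1)$. Moreover,
$$
\tau\,\partial_tV\to0\quad\text{in }L^2(Q). \tag{6}
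$$
The strict inequality $\theta>1/2$ is used only to obtain (6).

At $t=t_{m-1}+s\tau$, with $0<s<1$, we have
$$
U-V=(\theta-s)\,\tau\partial_tV,\qquad E-\tfrac12|V|^2=\tfrac12s(1-s)\,|\tau\partial_tV|^2\ge0. \tag{7}
$$
By (6), these differences tend to zero in $L^2(Q)$ and $L^1(Q)$ respectively.

### Step 2. The residual estimate

The function $g(t)=1+\|U(t)\|_1^{3/2}$ is bounded in $L^{4/3}(0,T)$. By Hölder's inequality and (1),
$$
\|\Delta U-B(U)\|_{-1}\le\|U\|_1+C\|U\|_{L^3}\|U\|_1\le Cg .
$$
The Lemma, applied with $a=\partial_tV$ and $q=P$, gives
$$
\|R\|_{-1}+\|P\|+\|\partial_tV\|_{-1}\le Cg. \tag{8}
$$
Since $X_h$ contains no nonzero constants, we also need the mean of $R$. We have $\int R\,dx=\int B(U)\,dx=-\frac12\int(\operatorname{div}U)U\,dx$. By (1) and (3),
$$
\Big|\int R\,dx\Big|\le C\|\operatorname{div}U\|_{-2}^{1/2}\|\operatorname{div}U\|^{1/2}\|U\|_1\le Ch^{1/2}g .
$$
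For $z\in H^1(\mathbb T^3)^3$ and any $w\in X_h$, we have $(R,z)=(R,z-\bar z-w)+\bar z\cdot\int R\,dx$. Therefore
$$
|(R,z)|\le Cg\,\big(d_h(z)+h^{1/2}\|z\|\big). \tag{9}
$$

### Step 3. Compactness

By (8), $\|V(t)-V(t')\|_{-1}\le C|t-t'|^{1/4}$. The values of $V$ lie in a fixed closed ball of $L^2_\#$, which is compact in $H^{-1}$. By Arzelà–Ascoli, $V\to u$ in $C([0,T];H^{-1})$ along a subsequence. With the $L^2$ bound, this shows that $V(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, that $u$ is bounded and weakly continuous in $L^2_\#$, and that $u(0)=u_0$.

By (6) and (7), $U\to u$ in $L^2(H^{-1})$. Since $U$ is bounded in $L^2(H^1)$, it converges to $u$ weakly in that space, and
$$
\|U-u\|_{L^2(Q)}^2\le\|U-u\|_{L^2(H^{-1})}\|U-u\|_{L^2(H^1)}\to0 .
$$
By (6) and (7) again, $V\to u$ in $L^2(Q)$ and $E\to\frac12|u|^2$ in $L^1(Q)$. The $L^\infty(L^2)$ bound gives $U\to u$ in $L^6(L^2)$. Then (1) gives
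$$
\|U-u\|_{L^3(Q)}^2\le C\|U-u\|_{L^6(L^2)}\|U-u\|_{L^2(H^1)}\to0 .
$$
By (3), $\operatorname{div}u=0$. By (8), $P\rightharpoonup p$ in $L^{4/3}(L^2_\#)$ along a further subsequence.

### Step 4. Proof of (i) and (ii)

Let $z$ be as in (i). By (A1) and dominated convergence, $d_h(z(\cdot))\to0$ in $L^4(0,T)$. So (9) shows that
$$
\int_0^T(R,z)\,dt=-(u^0,z(0))+\int_0^T\big[-(V,\partial_tz)+(\nabla U,\nabla z)+(B(U),z)-(P,\operatorname{div}z)\big]dt
$$
tends to zero. Each term on the right converges by Step 3. In particular, $B(U)$ is a sum of products of a strongly and a weakly convergent sequence in $L^2(Q)$, and $B(u)=(u\cdot\nabla)u$. This proves (i).

By (5) and (7),
$$
\tfrac12\|V(t)\|^2+\int_0^t\|\nabla U\|^2\,ds\le\tfrac12\|u^0\|^2\qquad\text{for every }t.
$$
Weak lower semicontinuity gives the inequality in (ii). As $t\to0$, we have $u(t)\rightharpoonup u_0$ and $\|u(t)\|\le\|u_0\|$. Hence $u(t)\to u_0$ strongly.

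### Step 5. Proof of (iii)

Let $0\le\phi\in C^\infty_c(Q)$; constants may now depend on $\phi$. Recall that $\operatorname{div}U$ is orthogonal to $M_h+\mathbb R$, and that $h\|U\|_1\le C$ by (A2). Hence (8), (9) and (A4) give
$$
|\rho(\phi)|\le Cg\,\big(h\|U\|_1+h^{1/2}\big)\le Ch^{1/2}g\,\big(\|U\|_1^{1/2}+1\big)\le Ch^{1/2}\big(1+\|U\|_1^2\big).
$$
Integrate (4) in time and drop the nonnegative term $(\theta-\frac12)\tau|\partial_tV|^2\phi$. This gives
$$
\int_Q|\nabla U|^2\phi\le\int_Q\Big[E\,\partial_t\phi+\tfrac12|U|^2\Delta\phi+\big(\tfrac12|U|^2+P\big)U\cdot\nabla\phi\Big]+Ch^{1/2}. \tag{10}
$$
The left side is weakly lower semicontinuous. The right side converges to the right side of (iii), because $E\to\frac12|u|^2$ in $L^1(Q)$, $U\to u$ in $L^3(Q)\cap L^4(L^2)$, and $P\rightharpoonup p$ in $L^{4/3}(L^2)$. This proves (iii), and with it the Theorem for $\theta>1/2$. ∎

## 4. Projected data and the Crank–Nicolson case

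### The projection onto $Z_h$

Let $\Pi$ be the $L^2$ projection onto $Z_h$. We claim that
$$
\|v-\Pi v\|_1\le C\,d_h(v)\qquad(v\in H^1_{\mathrm{div}}). \tag{11}
$$
The orthogonal complement of $Z_h$ in $X_h$ is $\pi\nabla M_h$. So for each $F\in (L^2_\#)^3$ there is $q\in M_h$ such that $S=\Pi F+\nabla q-F$ vanishes on $X_h$. Since $(v,\nabla q)=0$, the Lemma gives
$$
(v-\Pi v,F)=(v,F-\Pi F)=-(S,v)\le C\|F\|_{-1}\,d_h(v).
$$
This proves (11). By density, $\Pi u_0\to u_0$ in $L^2$ for every $u_0\in L^2_{\mathrm{div}}$.

### Proof of the Theorem for θ = 1/2

Identity (5) still holds, so $\|u^m\|\le C$ and $\tau\sum_m\|U^m\|_1^2\le C$. Only (6) remains to be proved.

As in [4], we test with time increments. The resulting gradient is bounded there by the inverse inequality, which causes the coupling condition. We instead absorb it into the left side.

Fix $v\in H^1_{\mathrm{div}}$; constants may depend on $v$. Set $y^0=\Pi v$, so that $\|y^0\|_1\le C$ by (11). Define $y^m\in Z_h$, with increments $\delta^m=y^m-y^{m-1}$, by the coercive linear problems
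$$
\tau^{-1}(\delta^m,w)+\tfrac12\big(\nabla(y^m+y^{m-1}),\nabla w\big)=-(B(U^m),w)\qquad(w\in Z_h). \tag{12}
$$
The differences $e^m=u^m-y^m$ solve the same recursion with zero right side. Testing it with $e^m+e^{m-1}$ gives $\|e^m\|\le\|e^0\|$. In particular $\|y^m\|\le C$.

Let $G=\max_m\|y^m\|_1$. By (1),
$$
|(B(U^m),\delta^m)|\le C\|U^m\|_{L^6}\|U^m\|_1\|\delta^m\|_{L^3}\le C\|U^m\|_1^2\,G^{1/2}.
$$
Take $w=\tau\delta^m$ in (12) and sum over $m$. For $0\le n\le N$ we obtain
$$
\sum_{m=1}^n\|\delta^m\|^2+\frac\tau2\|y^n\|_1^2\le C\,(1+G^{1/2}).
$$
Choosing $n$ with $\|y^n\|_1=G$ gives $G\le C\tau^{-2/3}$. Choosing $n=N$ then gives $\tau\sum_m\|\delta^m\|^2\le C\tau^{2/3}$. Hence
$$
\|\tau\partial_tV\|_{L^2(Q)}=\Big(\tau\sum_{m=1}^N\|u^m-u^{m-1}\|^2\Big)^{1/2}\le C\tau^{1/3}+2\sqrt T\,\|u^0-\Pi v\| .
$$
The right side tends to $2\sqrt T\,\|u_0-v\|$, which can be made arbitrarily small by the choice of $v$. This proves (6), and the rest of Section 3 applies unchanged. ∎

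## 5. Comparison with the statement and proof in [2]

We refer to the arXiv version of [2].

**Hypotheses (A1), (A2) and (A4).** These are contained in conditions (1), (3), (4) and Definition 3.1 of [2, Section 3.1]. We state (A4) modulo constants. This is weaker than the printed form, and it is the form that spaces of zero mean can satisfy, since $\phi w$ need not have zero mean.

**Hypothesis (A3).** This consists of Guermond's compatibility condition and the standard approximation property of continuous pressure elements. In [2] the compatibility condition is printed with $\|q\|$ in place of $\|\nabla q\|$. Section 3.1 of [2] then records, from [8], the following property, on which its pressure estimate rests.

**(A3′)** For $r\in H^2_\#$ there is $\psi_hr\in M_h$ such that $(\pi\nabla\psi_hr,\nabla q)=(\nabla r,\nabla q)$ for all $q\in M_h$, and
$$
\|\psi_hr-r\|_1\le Ch\|r\|_2,\qquad\|\pi\nabla\psi_hr\|_1\le C\|r\|_2 .
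$$

We do not claim that the gradient-free inequality alone implies (A3′). However, *the Theorem also holds with (A3′) in place of (A3)*. It therefore covers the conditions of [2, Section 3.1] whether one restores the gradient or takes the properties recorded there as given.

To see this, note that (A3) was used only in (3) and in the Lemma. Estimate (3) follows from (A3′) by taking $r_h=\psi_hr$. For the Lemma, solve $-\Delta r=q$ and test $R$ with $w=\pi\nabla\psi_hr$. Then $(a,w)=0$ and $(\nabla q,w)=\|q\|^2$, so
$$
\|q\|^2=(F,w)\le C\|F\|_{-1}\|q\|.
$$
The identity $(a,v)=(F-\nabla q,\pi v)$ and (A1) now bound $\|a\|_{-1}$. The bound on $R=a+\nabla q-F$ follows.

**The discrete initial value.** The condition $u^0\in Z_h$ is implicit in [2], where the energy and pressure estimates use it at $m=1$. For $\theta<1$ it is forced by the divergence constraint that [2] imposes on $U$ in the first time interval.

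For $\theta=1$ one could start from $\pi u_0=\Pi u_0+\pi\nabla r_h$, with $r_h\in M_h$, instead of $\Pi u_0$. This leaves $u^m$ for $m\ge1$ and $p^m$ for $m\ge2$ unchanged, and adds $r_h/\tau$ to $p^1$. The convergence of the velocities and the suitability of the limit are unaffected. The added pressure has norm $\tau^{-1/4}\|r_h\|$ in $L^{4/3}(L^2)$, so a pressure bound independent of $\tau$ requires $r_h=0$.

**The time-derivative term.** In [2], the term $I_{12}=\int_0^T(\partial_tV,(U-V)\phi)\,dt$ is said to tend to zero because its boundary terms telescope. They do not telescope, since $U$ jumps at the nodes. In fact, by (7),
$$
\int_{t_{m-1}}^{t_m}\partial_tV\cdot(U-V)\,dt=(\theta-\tfrac12)\,|u^m-u^{m-1}|^2 .
$$
This is the numerical dissipation that appears in (4). The energy estimate only bounds its total. Our proof of (10) uses its sign and does not need it to vanish.
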